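\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\To{\longrightarrow}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\len{\operatorname{length}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Vanishing cycles and the Lefschetz theorem]{Vanishing cycles and the Lefschetz theorem for singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a hypersurface of large degree $n$, with arbitrary isolated singularities, in a smooth projective $N$-fold.

We show that its smooth locus satisfies the Lefschetz theorem for homotopy groups, and that its vanishing cycles are independent modulo every integer, until the total Tjurina number reaches a threshold of order $n^{\lceil N/2\rceil}$. The thresholds are sharp on $\PP^N$. In particular we find the size of the smallest even sets of nodes in every dimension.
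\end{abstract}

\maketitle

\section{Introduction}
Fix a smooth connected complex projective variety $X$ of dimension $N\ge3$ and a very ample line bundle $\cO(1)$ on it. Write $r:=\lceil N/2\rceil$.

Suppose $D=\{f=0\}\in|\cO(n)|$ has isolated singularities, and let $D^\circ$ be its smooth locus. Let $J\subset\cO_X$ be the ideal generated locally by $f$ and its partial derivatives. Its colength $\tau(D)$ is the total Tjurina number; for nodal $D$ this is the number of nodes. A nearby smooth divisor $D_t$ contains the Milnor fibres $M_x$ of the singular points, whose \emph{vanishing cycles} give a map
\begin{equation}\label{van}
\Lambda\ :=\ \bigoplus_{x\in\Sing D}H_{N-1}(M_x,\Z)\ \To\ H_{N-1}(D_t,\Z).
\end{equation}
We determine how singular $D$ must be before $D^\circ$ stops behaving like a smooth ample divisor.

\begin{Thm}\label{main}
There are constants $n_0$ and $C$, depending only on $(X,\cO(1))$, such that the following hold for all $n\ge n_0$ and all $D\in|\cO(n)|$ with isolated singularities.
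\begin{enumerate}[label=\textup{\textbf{(\Alph*)}}]
\item\label{A} We have $\pi_i(X,D^\circ)=0$ for all $i\le N-1$, provided that
$$
\tau(D)\ <\ \begin{cases}(n-1)^r&N\text{ even},\\ \frac12n(n-1)^{r-1}&N\text{ odd}.\end{cases}
$$
\item\label{B} If $\tau(D)<n^r-Cn^{r-1}$ then \eqref{van} embeds $\Lambda$ as a direct summand.
\item\label{C} If $D$ is nodal, with any number of nodes, then any set of fewer than $n^r-Cn^{r-1}$ of its vanishing cycles is a basis of a direct summand of $H_{N-1}(D_t,\Z)$.
\end{enumerate}
\end{Thm}

The motivation is a theorem of Feyzbakhsh and Thomas \cite{FT}. On a threefold satisfying the Bayer--Macr\`i--Toda inequality, they show that nonzero primitive divisor classes on a surface of degree $n\ge10$ have square at most $-2n+4$. So a short sum of disjoint vanishing cycles becomes a Hodge class only in the limit where the surface is singular. Theorem \ref{main} describes the integral lattice in that limit, in every dimension. It shows that a gap occurs there too; see Corollary \ref{gap}.

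\subsection*{Method}
Relations modulo $k$ between vanishing cycles are invisible to rational Hodge theory, so we argue topologically. Adding a small section of the ideal $(f)+J^2$ to $f$ does not change the topology of $(X,D)$. This ideal has colength at most $(N+1)\tau(D)$, so $D$ moves in a linear system whose base locus has dimension at most $r$. Off the base locus the Lefschetz theorem for quasi-projective varieties applies. Hence every failure of Theorem \ref{main} is caused by an algebraic $r$-cycle of bounded degree. It lies in $D$ if $N$ is even, and is everywhere tangent to $D$ if $N$ is odd. We then count the singularities that such a cycle forces on $D$.

\subsection*{Projective space}
On $\PP^N$ the error term can be removed. Set
$$
\tau_0\ :=\ \begin{cases}n(n-2)(n-1)^{r-2}&N\text{ odd and }n\text{ even},\\ (n-1)^r&\text{otherwise.}\end{cases}
$$

\begin{Thm}\label{exact}
Let $X=\PP^N$ and $n\gg0$. Then \ref{B} and \ref{C} hold with $\tau_0$ in place of $n^r-Cn^{r-1}$, and with no larger integer. The bound in \ref{A} is also optimal if $N$ or $n$ is even.
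\end{Thm}

A set of nodes is called (strictly) \emph{even} if its vanishing cycles sum to zero modulo $2$. The proof shows that the smallest nonempty even sets have exactly $\tau_0$ elements.

When $N=2m+1$ the vanishing cycles $\delta_i$ of the nodes are orthogonal, of square $\pm2$, and of Hodge type $(m,m)$ in the limit. An integral class $\sum a_i\delta_i$ has all $a_i\in\frac12\Z$, and the nodes with $a_i\notin\Z$ form an even set. This gives the following.

\begin{Cor}\label{gap}
Let $D\subset\PP^{2m+1}$ be any nodal hypersurface of degree $n\gg0$. If $\lambda\in H_{2m}(D_t,\Z)$ lies in the rational span of the vanishing cycles but not in their integral span, then
$$
|\lambda^2|\ \ge\ \tfrac12\,n(n-2)(n-1)^{m-1}.
$$
\end{Cor}

We do not prove such a gap for arbitrary Hodge classes on smooth hypersurfaces of dimension greater than $2$. Nor do we know in general whether the hypothesis $n\gg0$ is needed. For $\PP^3$, Appendix \ref{app} proves a quantitative form of \ref{A} in \emph{every} degree by a different method, with the Milnor number in place of $\tau$.

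\subsection*{Earlier work}
Over $\mathbb Q$, the kernel of \eqref{van} measures the \emph{defect} of $D$, which can be computed by Hodge theory \cite{Di}. Cheltsov \cite{Ch} showed that a nodal threefold in $\PP^4$ with defect has at least $(n-1)^2$ nodes. Kloosterman \cite{Kl} obtained the bound $(n-1)^r$ for nodal hypersurfaces in $\PP^{2r}$, assuming a consequence of the Eisenbud--Green--Harris conjecture. For arbitrary isolated singularities, Lindner \cite{Li} gave a lower bound for $\tau$ which is linear in $n$.

Modulo $2$, Endrass \cite{En} proved that the smallest even sets on nodal surfaces in $\PP^3$ have size $\tau_0$ for $3\le n\le8$ and $n=10$. He expected this in all degrees.

The idea of finding algebraic cycles in the base locus of a linear system of small codimension comes from Noether--Lefschetz theory, in particular \cite{Ot}; see also \cite{Kl}. The topology of general hypersurfaces through a given subvariety is studied in \cite{OS}.

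\setcounter{tocdepth}{1}
\tableofcontents

\section{Relations between vanishing cycles}
In this section (co)homology has coefficients in $A=\Z$ or $\Z/k$. A \emph{relation} is an element of the kernel of $\Lambda\otimes A\to H_{N-1}(D_t)$. Its \emph{support} is the set of singular points at which it has a nonzero component.

Collapsing each Milnor fibre to a point turns $D_t$ into $D$, so there is an exact sequence
$$
H_N(D_t)\To H_N(D)\To\Lambda\otimes A\To H_{N-1}(D_t)\To H_{N-1}(D)\To0.
$$
Duality gives $H_N(D)=H^{N-2}(D^\circ)$ and $H_N(D_t)=H^{N-2}(D_t)$. The last group is $H^{N-2}(X)$ by the classical Lefschetz theorem. Thus
\begin{equation}\label{rel}
\{\text{relations}\}\ =\ H^{N-2}(D^\circ)\big/H^{N-2}(X).
\end{equation}
Let $K_x=\partial M_x$ be the link of $x$. The component at $x$ of the relation defined by $\eta\in H^{N-2}(D^\circ)$ is the image of $\eta|_{K_x}$ under
$$
H^{N-2}(K_x)\ =\ H_{N-1}(K_x)\ \To\ H_{N-1}(M_x).
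$$
This map is injective because $H_N(M_x,K_x)=H^{N-2}(M_x)=0$. So $x$ is in the support if and only if $\eta|_{K_x}\ne0$.

\begin{Lem}\label{degree}
Every subvariety of $D$ of dimension $j>N/2$ has degree divisible by $n$.
\end{Lem}

\begin{proof}
Take $A=\Z$. Since $H_{2j-1}(M_x)=0$, the class of the subvariety comes from $H_{2j}(D_t)$. By the Lefschetz theorem it is therefore the intersection of $D$ with an integral class on $X$.
\end{proof}

Next we produce relations from algebraic cycles.

\begin{Def}
Let $S$ be an $r$-cycle on $X$ with coefficients in $A$ and support $\Sigma$. We call $S$ \emph{adapted} to $D$ if either
\begin{itemize}
\item $N=2r$ and $\Sigma\subset D$, or
\item $N=2r-1$, no component of $\Sigma$ lies in $D$, the class $[S]\in H^{N-1}(X)$ is zero, and the intersection $S.D$ is zero as a cycle with coefficients in $A$.
\end{itemize}
\end{Def}

In the first case $S$ has a cycle class $\eta_S\in H^{N-2}(D^\circ)$.

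In the second case the class of $S$ in $H^{N-1}_\Sigma(X)$ is the coboundary of some $\xi\in H^{N-2}(X\setminus\Sigma)$, which is unique up to $H^{N-2}(X)$. As $\Sigma\cap D^\circ$ has real codimension $N-1$ in $D^\circ$, the sequence
\begin{equation}\label{extend}
0\To H^{N-2}(D^\circ)\To H^{N-2}(D^\circ\setminus\Sigma)\To H^{N-1}_{\Sigma\cap D^\circ}(D^\circ)
\end{equation}
is exact, and its last term is the free $A$-module on the components of $\Sigma\cap D$. The restriction of $\xi$ maps to $S.D=0$. So it extends to a unique class $\eta_S\in H^{N-2}(D^\circ)$.

In both cases \eqref{rel} turns $\eta_S$ into a relation $\rho_S$.

\begin{Lem}\label{node}
The support of $\rho_S$ is contained in $\Sigma$. It contains every node of $D$ which is a smooth point of $\Sigma$.
\end{Lem}

\begin{proof}
Near a point outside $\Sigma$, the class $\eta_S$ is either zero or restricted from a ball in $X$. This gives the first claim.

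Now let $x$ be a node at which $\Sigma$ is smooth, with local equations $y_1,\dots,y_{N-r}$. Let $a\ne0$ be the coefficient of $S$ there.

If $N$ is even then $f=\sum y_ig_i$ near $x$. Since $x$ is a node, the $y_i$ and $g_i$ are local coordinates. After a linear change of these, $f=\sum u_i^2$ and $\Sigma$ is a maximal isotropic subspace. The map $K_x\to S^{N-1}$ given by the direction of $\operatorname{Re}u$ restricts to a homeomorphism on $\Sigma\cap K_x$. Hence $a[\Sigma\cap K_x]$, the Poincar\'e dual of $\eta_S|_{K_x}$, is nonzero.

If $N$ is odd then $S.D=0$ gives $f=\sum y_ig_i+h^j$ near $x$, where $j\ge2$ is the order of $a$. Since $x$ is a node, $j=2$ and the functions $y_i,g_i,h$ are local coordinates. A small sphere about $x$ in $\{g_1=\dots=g_{r-1}=h=0\}$ lies in $D^\circ\setminus\Sigma$ and links $\Sigma$ once. So $\eta_S$ takes the value $\pm a$ on it.
\end{proof}

\section{The base locus}
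We fix a set $Z\subset\Sing D$, and assume that either
\begin{itemize}
\item[(i)] $Z=\Sing D$, or
\item[(ii)] $D$ is nodal and $Z$ is arbitrary.
\end{itemize}
We also assume that $n\gg0$, and that the sum $\tau_Z$ of the Tjurina numbers at the points of $Z$ is at most $n^r$.

Let $I\subset\cO_X$ be the ideal which equals $(f)+J^2$ at the points of $Z$ and is trivial elsewhere. At each such point the $\cO/J$-module $J/I$ is generated by the $N$ partial derivatives of $f$. Therefore
\begin{equation}\label{colength}
\len(\cO_X/I)\ \le\ (N+1)\,\tau_Z.
\end{equation}

\begin{Lem}\label{deform}
Let $D'$ be the divisor of a section $f'\in H^0(I(n))$ close to $f$. In case \textup{(i)}, $\tau(D')=\tau(D)$ and the pair $(X,D'^\circ)$ is homeomorphic to $(X,D^\circ)$. In case \textup{(ii)}, $D'$ is nodal, and the points of $Z$ are nodes of $D'$ with the same vanishing cycles as before.
\end{Lem}

\begin{proof}
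Put $g=f'-f$ and $f_s=f+sg$ for $|s|<2$. On a fixed small ball about $x\in Z$, both $g$ and its partial derivatives lie in $J$. Their coefficients with respect to the generators $f,\partial_if$ can be chosen to depend linearly on $g$. So for small $g$ the functions $f_s,\partial_if_s$ are obtained from $f,\partial_if$ by an invertible matrix, and generate the same ideal $J$.

This proves the claim in case (ii), because a small deformation of a nodal divisor is nodal or smooth, and a smoothing of $D'$ is also a smoothing of $D$.

In case (i) it shows that $\partial f_s/\partial s=g\in(f_s,\partial_if_s)$. So near $x$ the vector field $\partial/\partial s$ lifts to a holomorphic vector field tangent to $\{f_s=0\}$. Outside the balls the family of divisors is smooth, so there too it has such lifts locally. Glue them by a partition of unity and integrate.
\end{proof}

Let $B\subset X$ be the reduced base locus of $H^0(I(n-1))$, and let $U:=X\setminus B$.

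\begin{Lem}\label{small}
We have $\dim B\le r$. The $r$-dimensional components of $B$ have total degree at most $(N+1)\,r!$.
\end{Lem}

\begin{proof}
By \eqref{colength}, the restrictions to $B$ of the forms of degree $n-1$ span a space of dimension at most $(N+1)n^r$.

A subvariety of dimension $r+1$ projects linearly onto $\PP^{r+1}$. If $B$ contained one, this dimension would be at least $\binom{n+r}{r+1}$, which is impossible for $n\gg0$.

A union of $r$-folds of total degree $v$ projects onto a hypersurface of degree $v$ in $\PP^{r+1}$. It makes the dimension at least $\binom{n+r}{r+1}-\binom{n+r-v}{r+1}$, where the second term is zero if $v\ge n$. This is nondecreasing in $v$, and for fixed $v$ it is asymptotic to $vn^r/r!$.
\end{proof}

We use the following form of the Lefschetz theorem, which is due to Goresky--MacPherson and Hamm--L\^e.

\begin{Thm}[{\cite[II.1.2]{GM}; see also \cite{HL}}]\label{GMthm}
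Let $\phi\colon U\to\PP^M$ be a quasi-finite morphism from a smooth connected variety of dimension $N$. For a general hyperplane $H$ we have $\pi_i(U,\phi^{-1}H)=0$ for all $i\le N-1$.
\end{Thm}

The space $H^0(I(n))$ contains $H^0(I(n-1))\cdot H^0(\cO(1))$, so it defines an embedding of $U$. By Lemma \ref{deform} we may replace $D$ by a nearby general member of this linear system, and we do so. Then $D_U:=D\cap U$ is smooth, and
\begin{equation}\label{lef}
\pi_i(U,D_U)\ =\ 0\qquad\text{for }i\le N-1.
\end{equation}
If $N$ is odd, no $r$-dimensional component of $B$ lies in $D$, by Lemmas \ref{degree} and \ref{small}. Thus
\begin{equation}\label{proper}
\dim(B\cap D)\ \le\ r-1\qquad\text{if $N$ is odd}.
\end{equation}

\begin{Prop}\label{algebraic}
Every relation on $D$ equals $\rho_S$ for some adapted cycle $S$ supported in $B$.
\end{Prop}

\begin{proof}
Represent the relation by $\eta\in H^{N-2}(D^\circ)$. By \eqref{lef}, $\eta|_{D_U}$ is the restriction of a class $\xi\in H^{N-2}(U)$.

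If $N$ is even then $B$ has real codimension at least $N$, so $\xi$ extends to $X$. Subtracting the extension, we may assume that $\eta$ vanishes on $D_U$. It then comes from $H^{N-2}_{B\cap D^\circ}(D^\circ)$, which is generated by the $r$-dimensional components of $B\cap D$.

If $N$ is odd, the coboundary of $\xi$ in $H^{N-1}_B(X)$ is an $r$-cycle $S$ with $[S]=0$. By \eqref{proper} the sequence \eqref{extend} is still exact with $B$ in place of $\Sigma$. Since $\xi|_{D_U}$ extends to $D^\circ$, we get $S.D=0$, and $\eta$ agrees with $\eta_S$ up to $H^{N-2}(X)$.
\end{proof}

\begin{Rem}
For even $N$ this proof only uses $\dim B\le r$. That holds in any degree $n\ge2$ as soon as $(N+1)\tau(D)<\binom{n+r}{r+1}$. In this larger range, every relation modulo $k$ therefore lifts to $\Z$. For $X=\PP^N$ it follows that $H_{N-1}(D,\Z)$ is torsion free.
\end{Rem}

\section{Singularities along a subvariety}
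Let $\Sigma\subset X$ be reduced, of pure dimension $r$ and degree $v\le(N+1)\,r!$. Such $\Sigma$ form a bounded family. From now on $C$ denotes constants depending only on $(X,\cO(1))$.

\begin{Prop}\label{count}
At most $Cn^{r-1}$ singular points of $D$ lie on $\Sing\Sigma$. Moreover
$$
\len(\cO_\Sigma/J)\ \ge\ \kappa\,v\,n^r-Cn^{r-1}
$$
in each of the following cases:
\begin{itemize}
\item[\textup{(a)}] $N$ is even, $\Sigma\subset D$ and $\kappa=1$;
\item[\textup{(b)}] $N$ is odd, every component of the divisor cut by $D$ on the smooth locus of $\Sigma$ has multiplicity at least $p$, and $\kappa=1-\frac1p$.
\end{itemize}
\end{Prop}

\begin{proof}
Choose $c\ge0$ such that $T_X(c)$ is globally generated and $H^1(\cO(c))=0$. Given $\partial\in H^0(T_X(c))$ and $q\in H^0(\cO(k))$, the derivative $\partial q$ is a section of $\cO(k+c)$ over $\{q=0\}$. It extends to $X$, and we denote an extension by the same symbol.

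Put $e=N-r$, and let $q_1,\dots,q_e$ be general forms of degree $v$ vanishing on $\Sigma$. The forms of degree $v$ defining cones over $\Sigma$ cut it out as a set, and also as a scheme at its generic points. So by Bertini's theorem the $q_j$ define a generically reduced complete intersection $\Sigma^+\supset\Sigma$ of dimension $r$ in $X$. Take general $\partial_1,\dots,\partial_e\in H^0(T_X(c))$ and set
$$
g_i:=\partial_if,\qquad\mathfrak g:=(f,g_1,\dots,g_e)\subset J,\qquad\Delta:=\det(\partial_iq_j).
$$
Then $W:=\Sigma^+\cap\{\Delta=0\}$ is a complete intersection of dimension $r-1$ and bounded degree. It contains $\Sing\Sigma$.

We have $\dim(\Sigma^+\cap D)\le e$. This is trivial for even $N$, and follows from Lemma \ref{degree} for odd $N$. The sections $\partial f$ have no common zero on $D^\circ$, so $\mathfrak g$ has finitely many zeros on $\Sigma^+$. Cutting $W$ by $r-1$ general sections of $\mathfrak g(n+c)$ now gives
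\begin{equation}\label{error}
\len(\cO_W/\mathfrak g)\ \le\ (n+c)^{r-1}\deg W\ \le\ Cn^{r-1}.
\end{equation}
This proves the first assertion.

Let $F\subset\Sigma$ be the subscheme defined by $f$ and the coefficients of $df\wedge dq_1\wedge\dots\wedge dq_e$. Contract this form with $\partial,\partial_1,\dots,\partial_e$, where $\partial$ is any local vector field. We find that $\Delta\cdot\partial f\in(g_1,\dots,g_e)$ on $F$. So the Artin ring $R:=\cO_F/\mathfrak g$ is killed by $\Delta J$, and $\Delta R$ is a quotient of $R/JR$. Hence
$$
\len(\cO_\Sigma/J)\ \ge\ \len(\Delta R)\ =\ \len R-\len(R/\Delta R).
$$
The last term is bounded by \eqref{error}. The colength of a system of parameters is at least its multiplicity, so B\'ezout's theorem gives $\len R\ge n^e\deg F$, where $\deg F$ is the degree of the $e$-dimensional cycle of $F$. Therefore
\begin{equation}\label{degF}
\len(\cO_\Sigma/J)\ \ge\ n^e\deg F-Cn^{r-1}.
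\end{equation}

In case (a), on the smooth locus of $\Sigma$ the forms $df,dq_1,\dots,dq_e$ are $e+1$ sections of the conormal bundle, which has rank $e$. So $F=\Sigma$, and we are done.

In case (b) we have $e=r-1$. Let $\sum m_jE_j$ be the pullback of $D$ to the normalisation of $\Sigma$, so that $\sum m_j\deg E_j=nv$. The $E_j$ lying over $\Sing\Sigma$ have bounded total degree, and the others have $m_j\ge p$. Thus
\begin{equation}\label{nonred}
\sum(m_j-1)\deg E_j\ \ge\ \kappa\,nv-C.
\end{equation}
Let $O$ be the local ring of $\Sigma$ at a generic point of $\Sigma\cap D$, with normalisation $\widetilde O$. The ideal $K\subset O$ of $F$ is generated by $f$ and elements $\theta f$, where the vector fields $\theta$ are the coefficients of $d(\,\cdot\,)\wedge dq_1\wedge\dots\wedge dq_e$. These are tangent to $\Sigma$, so they are derivations of $O$. They extend to $\widetilde O$ by Seidenberg's theorem \cite{Se}. So $K$ vanishes to order at least $m_j-1$ along each $E_j$ over our point. Also
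$$
\len(O/K)\ \ge\ \len_O(\widetilde O/K\widetilde O)-\len_O(\widetilde O/O).
$$
Sum this over the components of $\Sigma\cap D$, weighted by their degrees. The last terms add up to the total $\delta$-invariant of a general curve section of $\Sigma$, which is bounded. So \eqref{nonred} gives $\deg F\ge\kappa\,nv-C$, and \eqref{degF} finishes the proof.
\end{proof}

For linear spaces there is no error term.

\begin{Lem}\label{linear}
Suppose $v=1$. Then $\len(\cO_\Sigma/J)$ is at least $(n-1)^r$ in case \textup{(a)}, and at least $\kappa\,n(n-1)^{r-1}$ in case \textup{(b)}.
\end{Lem}

\begin{proof}
Let $F=\Sigma$ in case (a). In case (b) let $F=\sum(m_j-1)E_j$, a divisor in $\Sigma$ of degree at least $\kappa n$. Then $df|_F$ is a section of $\mathcal N^*(n)|_F$, where $\mathcal N^*$ is the conormal bundle of $\Sigma\subset X$, of rank $e=\dim F$. Its zero scheme is finite and is defined by $J$. So it has length $c_e(\mathcal N^*(n))\cap[F]$. This is at least $(n-1)^e\deg F$, because $\mathcal N^*(1)$ is globally generated.
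\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection*{Part \ref{A}}
We work in case (i).

First let $N$ be even. No $r$-dimensional component of $B$ lies in $D$: this follows from Lemma \ref{linear} if it has degree $1$, and from Proposition \ref{count} otherwise. So $B\subset X$ and $B\cap D^\circ\subset D^\circ$ both have real codimension at least $N$. The pairs $(X,U)$ and $(D^\circ,D_U)$ are therefore $(N-1)$-connected. By \eqref{lef}, so is $(X,D^\circ)$.

Now let $N$ be odd. By Lemma \ref{small} and \eqref{proper}, the pairs $(X,U)$ and $(D^\circ,D_U)$ are $(N-2)$-connected. By \eqref{lef}, so is $(X,D^\circ)$. The exact sequences of the triples $(X,U,D_U)$ and $(X,D^\circ,D_U)$ give a surjection
\begin{equation}\label{onto}
\pi_{N-1}(X,U)\ \cong\ \pi_{N-1}(X,D_U)\ \To\ \pi_{N-1}(X,D^\circ),
\end{equation}
which is equivariant for $\pi_1(D_U)\cong\pi_1(U)$. By transversality, its source is generated by small discs normal to the $r$-dimensional components of $B$, joined to the base point by paths. The discs of any one component form a single $\pi_1(U)$-orbit. Let $\Sigma$ be the union of those components whose discs are not killed by \eqref{onto}. We must show that $\Sigma$ is empty.

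Suppose that some component $E$ of the divisor cut by $D$ on the smooth locus of $\Sigma$ has multiplicity one. At a general point $x\in E$ the sets $B\cap D$ and $E$ coincide. Take a small disc in $D^\circ$ normal to $E$ at $x$. It meets $B$ only at $x$, so it defines an element of $\pi_{N-1}(X,D_U)$, which is killed by \eqref{onto}. It is also transverse to $\Sigma$ in $X$. Perturbing it to be transverse to all of $B$ writes it as a product of exactly one disc normal to $\Sigma$ and some discs normal to the other components. So that disc normal to $\Sigma$ is killed too, contradicting the definition of $\Sigma$.

Thus $\Sigma$ satisfies (b) of Proposition \ref{count} with $p=2$. If $\deg\Sigma\ge2$ this gives $\tau(D)\ge n^r-Cn^{r-1}$. If $\deg\Sigma=1$, Lemma \ref{linear} gives $\tau(D)\ge\frac12n(n-1)^{r-1}$. Both contradict the hypothesis.\hfill$\square$

\subsection*{Parts \ref{B} and \ref{C}}
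A homomorphism of finitely generated abelian groups which is injective modulo every integer $k\ge2$ is split injective. So suppose there is a nonzero relation modulo $k$, supported in $Z$. We use case (i) for \ref{B} and case (ii) for \ref{C}. By Proposition \ref{algebraic} the relation is $\rho_S$ for a nonzero adapted cycle $S$, with support $\Sigma\subset B$ of degree $v$.

If $N$ is even then $\Sigma$ satisfies (a). If $N$ is odd then it satisfies (b) with $p=2$, since $S.D=0$. In that case also $v\ge2$, since $S$ has degree zero modulo $k$. Either way $\kappa v\ge1$, so
$$
\len(\cO_\Sigma/J)\ \ge\ n^r-Cn^{r-1}.
$$
This proves \ref{B}. For nodal $D$ the left hand side counts the nodes on $\Sigma$. All but $Cn^{r-1}$ of them are smooth points of $\Sigma$, and these belong to $Z$ by Lemma \ref{node}. This proves \ref{C}.\hfill$\square$

\section{The exact bound on $\PP^N$}
We now prove Theorem \ref{exact}. In this section $\ell_i,x,y,z$ denote linear forms and $q$ a quadratic form. The degrees of the other forms are determined by $\deg f=n$.

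\subsection*{The examples}
Consider the equations
\begin{align}
f&=\ell_1g_1+\dots+\ell_rg_r&&N\text{ even},\label{ex1}\\
f&=\ell_1g_1+\dots+\ell_{r-2}g_{r-2}+qg+h^2&&N\text{ odd},\ n\text{ even},\label{ex2}\\
f&=\ell_1g_1+\dots+\ell_{r-2}g_{r-2}+\det M&&N\text{ odd},\ n\text{ odd}.\label{ex3}
\end{align}
In \eqref{ex3} we put $q=xz-y^2$ and
$$
M=\begin{pmatrix}z&-y&a\\-y&x&b\\a&b&g\end{pmatrix},\qquad\det M=qg-(xa^2+2yab+zb^2).
$$
Let $\Sigma$ be defined by the $\ell_i$ in \eqref{ex1}, and by the $\ell_i$ and $q$ in \eqref{ex2} and \eqref{ex3}. Let $T\subset\Sigma$ be the scheme defined by all the $\ell_i$ and $g_i$, together with $q,g,h$ in \eqref{ex2}, and together with the $2\times2$ minors of $M$ in \eqref{ex3}. Its ideal contains $J$. We claim that whenever $T$ is finite,
\begin{equation}\label{lenT}
\len T\ =\ \tau_0.
\end{equation}
For \eqref{ex1} and \eqref{ex2} this is B\'ezout's theorem. For \eqref{ex3}, the symmetric $3\times3$ matrices of rank at most one form a Cohen--Macaulay variety of codimension $3$. So $T$ varies flatly with the data while it stays finite, and we may compute with $y=0$ and all the other forms general. The rank condition then becomes
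$$
x=b=zg-a^2=0\qquad\text{or}\qquad z=a=xg-b^2=0.
$$
Each alternative contributes $\frac12(n-1)^r$ points, which proves \eqref{lenT}.

Take the forms to be general, with $y=0$ in \eqref{ex3}. Apply Bertini's theorem to the linear system obtained by varying the $g_i$ and $g$ and rescaling $h^2$, $xa^2$ and $zb^2$. Computing $df$ along its base locus shows that $D$ is singular exactly at $T$, that these points are nodes, and that $\Sigma$ is smooth there. The cycle $\Sigma$ is adapted modulo $2$. So by Lemma \ref{node}, $T$ is an even set of $\tau_0$ nodes. Hence $\tau_0$ cannot be increased in \ref{B} or \ref{C}. By \eqref{rel}, example \eqref{ex1} also shows that \ref{A} is optimal for even $N$.

For $N$ odd and $n$ even, a general $f=\ell_1g_1+\dots+\ell_{r-1}g_{r-1}+h^2$ has $\frac12n(n-1)^{r-1}$ nodes. The linear space defined by the $\ell_i$ cuts out twice a cycle on $D$. So $H^{N-1}(\PP^N,\Z/2)\to H^{N-1}(D^\circ,\Z/2)$ is not injective, and \ref{A} is again optimal.

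\subsection*{The lower bound}
The homology of $D_t$ is torsion free. So if \ref{B} or \ref{C} fails with $\tau_Z<\tau_0$, there is a nonzero relation modulo a prime $p$, supported in $Z$. As before it is $\rho_S$ for an adapted cycle with support $\Sigma\subset B$ of degree $v$, and
\begin{equation}\label{upper}
\len(\cO_\Sigma/J)\ <\ \tau_0+Cn^{r-1}.
\end{equation}
In case (i) this is clear. In case (ii) it follows from Lemma \ref{node} and Proposition \ref{count}.

If $N$ is even then Proposition \ref{count} forces $v=1$. Lemmas \ref{linear} and \ref{node} now give $\tau_Z\ge(n-1)^r$, a contradiction.

So let $N$ be odd. Then $v\ge2$ and $\Sigma$ satisfies (b), so Proposition \ref{count} forces $v=p=2$.

Suppose first that $\Sigma$ is a union of two linear spaces meeting in dimension at most $r-2$. Each of them then satisfies (b). The ideal $J$ is generated by forms of degree $n-1$, so its colength on their intersection is at most $(n-1)^{r-2}$. Lemmas \ref{linear} and \ref{node} give the contradiction
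$$
\tau_Z\ \ge\ n(n-1)^{r-1}-2(n-1)^{r-2}\ \ge\ (n-1)^r.
$$

Otherwise $\Sigma$ is a reduced quadric $\{q=0\}$ in a linear space $\PP^{r+1}$, defined by $\ell_1,\dots,\ell_{r-2}$. The divisor of $f$ on $\Sigma$ is even. We deduce that $f$ has the form \eqref{ex2} or \eqref{ex3}.
\begin{itemize}
\item If $q$ has rank at least $4$, the homogeneous coordinate ring of $\Sigma$ is normal with torsion free class group. So $f|_\Sigma=h^2$.
\item If $q=xz-y^2$ has rank $3$, substitute $(x,y,z)=(u^2,uw,w^2)$. Then $f|_\Sigma$ becomes the square of a polynomial which is either even or odd in $(u,w)$. Accordingly $f|_\Sigma$ is $h^2$ or $-(ua+wb)^2=-(xa^2+2yab+zb^2)$.
\item If $q=xz$, the restrictions of $f$ to the two components of $\Sigma$ vanish along their intersection to orders of the same parity. If it is even then both restrictions are squares, and after a choice of sign their square roots glue to a form $h$. If it is odd then $f|_\Sigma=-(xa^2+zb^2)$.
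\end{itemize}
In case (i), \eqref{lenT} now gives the contradiction $\tau(D)\ge\tau_0$.

In case (ii), $T$ consists of $\tau_0$ distinct nodes, and it suffices to show that they all lie in the support of $\rho_S$. For \eqref{ex2} the equations of $T$ are local coordinates at each of them. So $\Sigma$ is smooth there and Lemma \ref{node} applies.

For \eqref{ex3}, a point of $T$ on $\Sing\Sigma$ satisfies the $r$ equations $a=b=g_i=0$, while $\dim\Sing\Sigma\le r-1$. So a small perturbation of $a$, $b$ and the $g_i$ moves $T$ off $\Sing\Sigma$. The perturbed hypersurface is nodal and $\Sigma$ is still adapted to it, so Lemma \ref{node} applies to it. Its nodes lie near distinct nodes of $D$ and have the same vanishing cycles. We obtain a relation $\rho'$ modulo $2$ on $D$, whose support contains $T$ and is contained in $\Sigma$.

By \eqref{upper}, the support of $\rho'$ omits at most $Cn^{r-1}$ of the nodes on $\Sigma$. So does that of $\rho_S$, by Lemma \ref{node} and Proposition \ref{count}. Hence $\rho_S-\rho'$ is supported on at most $2Cn^{r-1}$ nodes, and it vanishes by Theorem \ref{main}\,\ref{C}. Thus $T\subset Z$, the final contradiction.\hfill$\square$

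\appendix
\section{Surfaces in $\PP^3$ of any degree}\label{app}

Let $D\subset\PP^3$ have degree $n$ and isolated singularities, with total Milnor number $\mu$. Let $\widehat D\subset\C^4\setminus0$ be the cone over $D^\circ$, and put
$$
G\ :=\ \pi_2(\PP^3,D^\circ)\ =\ \pi_1(\widehat D).
$$
This group surjects onto $\pi_1(D^\circ)$.

\begin{Thm}\label{P3}
If $\mu<n(n-1)$ then $G$ is finite, and
$$
|G|\ \le\ \frac{n(n-1)}{n(n-1)-\mu}\,.
$$
In particular $G$ is trivial if $\mu<\frac12n(n-1)$.
\end{Thm}

Equality occurs for every divisor $k$ of $n$. Indeed a general surface $\ell g+h^k=0$ has $n(n-1)/k$ points of type $A_{k-1}$, and $\ell^{1/k}$ defines a connected unramified cover of $\widehat D$ of degree $k$.

The proof applies the idea of Nori's weak Lefschetz theorem \cite{No}, in the $L^2$ form of Napier and Ramachandran \cite{NR}, to a surface of pairs of points of $D$. Quadrics are checked directly, so take $n\ge3$ and put $d=n(n-1)$. Then $D$ is not a cone, as $(n-1)^3\ge d$. Being normal, it is therefore not developable.

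\subsection*{The surface of pairs}
Choose coordinates $[w:z]$, with $w\in\C^3$, such that $o=[0:1]$ is a general point of $\PP^3$. Define
$$
Y\ :=\ \left\{f(w,z_1)=\frac{f(w,z_1)-f(w,z_2)}{z_1-z_2}=0\right\}\ \subset\ \PP^4.
$$
This complete intersection surface of degree $d$ has two finite projections to $D$. Let $Y^\circ$ be the preimage of $D^\circ\times D^\circ$; its complement is finite. It is the fibre over $o$ of the family of secant lines parametrised by the blow up of the diagonal in $D^\circ\times D^\circ$. So it is smooth, and $Y$ is normal and irreducible.

The form $s=z_1-z_2$ cuts out on $Y$ the polar curve $R=\{f=f_z=0\}$. The Gauss map of $D$ is generically finite, so $R^\circ=R\cap Y^\circ$ is smooth and irreducible by Bertini's theorem.

Let $Y'\to Y^\circ$ be the covering whose fibre over $[w:z_1:z_2]$ is the set of homotopy classes of paths in $\widehat D$ from $(w,z_1)$ to $(w,z_2)$. This is well defined because $\C^*$ acts on paths. It has degree $|G|$. The constant paths give a section over $R^\circ$, whose image we call $R'$.

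\begin{Lem}
$Y'$ is connected.
\end{Lem}

\begin{proof}
The space $P$ of pairs of distinct points of $\widehat D$ has fundamental group $G\times G$. Map it to $\PP^3$ by $(p_1,p_2)\mapsto[p_1-p_2]$. The general fibre is the cone over $Y^\circ\setminus R$, which is connected.

A general line through any given point outside $\Sing D$ meets $D$ transversally in at least two other points. The tangent planes at these are distinct. So outside a finite set, every fibre contains a point at which the map is smooth. Under these conditions the sequence $\pi_1(\text{general fibre})\to\pi_1(P)\to\pi_1(\PP^3)$ is exact \cite[Lemma 1.5]{No}. Thus the monodromy of $Y'$ is that of the action of $G\times G$ on $G$, which is transitive.
\end{proof}

\subsection*{The local estimate}
Let $\overline R$ be the normalisation of $R$. At each $Q\in\overline R\setminus R^\circ$ choose a local parameter $t$.

\begin{Lem}\label{poles}
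There are numbers $a_Q\ge0$ with $\sum a_Q\le\mu$ and the following property. If $\sigma$ is a bounded holomorphic section of $\cO(k)$ on $Y'$ vanishing to order $j$ along $R'$, then $(\sigma/s^j)|_{R'}=O(|t|^{-ja_Q})$ near $Q$.
\end{Lem}

\begin{proof}
We work at one singular point of $D$, and now write $\mu$ for its Milnor number. Suppose that the point $t$ of $R^\circ$ is the centre of a holomorphic map from the unit disc to $Y^\circ$, with small image, along which $|s'(0)|\ge\epsilon|t|^a$. This disc lifts to $Y'$, and Cauchy's estimate shows that we can take $a_Q=a$.

At a double point, Weierstrass preparation identifies the germs of both $D$ and $Y$ with $\{s^2=\beta(x,y)\}$ for some $\beta$.

\smallskip\noindent\emph{Rational double points.} Here $Y=\C^2/\Gamma$, and by Klein's description of the invariants, $s$ is a product of $h$ distinct linear forms:
$$
\begin{array}{c|ccccc}
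&A_m&D_m&E_6&E_7&E_8\\\hline
h&m+1&2m-2&12&18&30\\
|\Gamma|&m+1&4m-8&24&48&120
\end{array}
$$
Use discs of fixed radius perpendicular to these $h$ lines. At distance $\rho$ from the origin, $|s'(0)|$ is comparable to $\rho^{h-1}$. So $\sum a_Q=h(h-1)/|\Gamma|$. This is at most $\mu$ in each case.

\smallskip\noindent\emph{Other double points.} Let $\beta$ have multiplicity $m\ge3$, and Puiseux roots $y_1(x),\dots,y_m(x)$ in general coordinates. Put
$$
c_{il}=\operatorname{ord}_x(y_i-y_l)\ge1,\qquad c_i=\max_{l\ne i}c_{il},\qquad e_i=\sum_{l\ne i}c_{il}.
$$
Then $\sum e_i=\mu+m-1$ by Teissier's lemma \cite{Te}. For fixed $x\ne0$, the function $\beta$ maps $\{|y-y_i|<\epsilon|x|^{c_i}\}$ injectively onto a set containing a disc about $0$ of radius $\epsilon'|x|^{e_i+c_i}$. Solving for $y$ in terms of $s$ gives discs with
$$
\sum a_Q\ =\ \tfrac12\sum(e_i+c_i)\ =\ \mu+m-1-\tfrac12\sum(e_i-c_i).
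$$
We have $e_i-c_i\ge2$. This is clear if $m\ge4$. If $m=3$ it holds because $\beta$ is not simple, so that all $c_{il}\ge2$. Hence $\sum a_Q<\mu$.

\smallskip\noindent\emph{Points of multiplicity $m\ge3$.} Use affine coordinates centred at the point, with $o$ at infinity on the $z$-axis. For $q\in R^\circ$ nearby, put $\rho=\epsilon|\nabla f(q)|/|q|$. The second derivatives of $f$ are $O(|q|)$ on the ball of radius $2\rho$ about $q$. So for small $\epsilon$, the gradient $\nabla f$ varies there by only a small fraction of its length. Since $f_z(q)=0$, it follows that in a suitable $(y,z)$-plane through $q$, the surface $D^\circ$ contains a graph $y=\psi(z)$ over the disc $|z-z(q)|<\rho$. The function $\psi$ takes each value at most $n$ times, because $o\notin D$. Consider the curve
$$
\Xi\ :=\ \left\{(z_1,z_2)\ \colon\ \frac{\psi(z_1)-\psi(z_2)}{z_1-z_2}=0\right\}.
$$
It maps to $Y^\circ$ and passes through $q$. Paths inside the graph lift it to $Y'$, and its points with $s=0$ lift to $R'$. So $\sigma/s^j$ is holomorphic on $\Xi$.

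We claim that for some $\rho'\in[\rho/4,\rho/2]$, the curve $\Xi$ has no point with $|z_1-z(q)|=\rho'$ and $|s|\le\epsilon'\rho$, where $\epsilon'\in(0,\frac14)$ depends only on $n$. For a single function, any circle avoiding its critical points will do for some $\epsilon'$, and the same choices work for nearby functions. The claim follows by compactness. Indeed the at most $n$-valent functions on the unit disc, normalised by $\psi(0)=0$ and $\max_{i\le n}|\psi^{(i)}(0)|=1$, form a compact family \cite[Chapter 2]{Ha}.

Apply the maximum principle to the part of $\Xi$ where $|z_1-z(q)|\le\rho'$ and $|s|\le\epsilon'\rho$. It gives $\sigma/s^j=O(\rho^{-j})$ at $q$. So we can take $a_Q$ to be the order of vanishing of $|\nabla f|/|q|$ at $Q$.

Let $\mu'$ be the Milnor number of a general plane section through the point. By Teissier's formulae for a general polar curve \cite{Te}, the orders of $\nabla f$ on the branches of $R$ add up to $\mu+\mu'$, and $R$ has multiplicity $\mu'+m-1$. Thus $\sum a_Q=\mu-m+1$.
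\end{proof}

\subsection*{Proof of Theorem \ref{P3}}
Let $V_k$ be the space of bounded holomorphic sections of $\cO(k)$ on $Y'$, filtered by the order of vanishing along $R'$. The filtration is separated because $Y'$ is connected. By Lemma \ref{poles}, its $j$th graded piece embeds in the sections of a line bundle on $\overline R$ of degree at most $(k-j)d+j\mu$. As $\mu<d$, every $V_k$ is finite dimensional, and
\begin{equation}\label{Vk}
\dim V_k\ \le\ \frac{d^2k^2}{2(d-\mu)}+O(k).
\end{equation}

Fix a point $y$ in an affine open subset of $Y^\circ$. The preimage of this open set in $Y'$ is Stein. For some $k$, the bundle $\cO(k)$ on $Y$ has a positively curved metric with an isolated nonintegrable pole at $y$. So for each $y'\in Y'$ over $y$, the $L^2$ estimates for $\bar\partial$ \cite{De} give an $L^2$ holomorphic section of $K_{Y'}(k)=\cO(k+2n-6)$ which is nonzero at $y'$ and vanishes at all other points over $y$. Being $L^2$, these sections extend to all of $Y'$.

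By \L ojasiewicz's inequality and the implicit function theorem, a point at small distance $\delta$ from $Y\setminus Y^\circ$ has a neighbourhood in $Y^\circ$ which is a graph over a ball of radius $\delta^c$, for a fixed $c$. By the mean value inequality, our sections therefore grow at most like a fixed power of $1/\delta$. Multiply them by one form which vanishes to high order on $Y\setminus Y^\circ$ but not at $y$. This gives linearly independent elements of a single $V_{k'}$, one for each point over $y$. Hence $G$ is finite.

Now $Y'$ extends to a normal projective surface, finite of degree $|G|$ over $Y$. So $\dim V_k=\frac12|G|\,dk^2+O(k)$. Comparing with \eqref{Vk} gives $|G|\le d/(d-\mu)$.\hfill$\square$

\end{document}
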